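\documentclass{amsart}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cEnd}{\mathcal End}
\newcommand{\cHom}{\mathcal Hom}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\ZZ}{\mathbb Z}
\renewcommand{\phi}{\varphi}
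\renewcommand{\bar}{\overline}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\newtheorem*{cordiv}{Corollary~\ref{cor:divisors}}
\newtheorem*{corgen}{Corollary~\ref{cor:generators}}
\theoremstyle{definition}
\newtheorem{sit}[theorem]{}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{prob}[theorem]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title[Rank Two MCM Modules on the Determinant]{Maximal Cohen--Macaulay Modules of Rank Two\\ over the Generic Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the maximal Cohen--Macaulay modules of rank two over the complete local ring of the generic $(n\times n)$--determinant, for $n\geq 5$ and in characteristic zero. Each of them is an extension of two maximal Cohen--Macaulay modules of rank one. This determines all the ways of writing the determinant as a Pfaffian. The indecomposable modules correspond bijectively to those effective divisors on the singular locus whose class generates its divisor class group. It follows that a nonfree module of rank two needs at least $n$ generators, which settles a problem of Buchweitz and Leuschke. The classification fails for $n=3$ and $n=4$.
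\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field of characteristic zero, $X=(x_{ij})$ a square matrix of $n^2$ indeterminates, and $S=K[[x_{ij}]]$, with maximal ideal $\m$. We study the maximal Cohen--Macaulay (MCM) modules over $R=S/(\det X)$. By Eisenbud's theorem \cite{Eisenbud}, this amounts to studying the matrix factorizations of $\det X$.

W.~Bruns \cite{Bruns} showed that the MCM modules of rank one are $R$, $L=\cok X$, and $L^\vee=\cok X^T$. G.M.~Bergman \cite{Bergman} asked what factorizations of $(\det X)\cdot\mathrm{id}_n$ there are beyond those given by the adjoint. In response, R.-O.~Buchweitz and G.J.~Leuschke \cite{BL} determined the extensions $0\to L^\vee\to Q\to L\to 0$. The middle terms are the modules
\[
Q_A=\cok\begin{pmatrix}A&X^T\\-X&0\end{pmatrix},
\]
where $A$ runs over the alternating $(n\times n)$--matrices with entries in $S$. For $n\geq3$ they fit into no finite-dimensional family. Buchweitz and Leuschke offered this as a first step toward describing the MCM modules of small rank. Their methods do not reach rank-two modules that are not known in advance to be extensions. In particular, they asked whether an orientable one can be nonfree and have fewer than $n$ generators, the first open case being four generators for $n=5$ \cite[Problem 8.10]{BL}.

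We show that for $n\geq5$ there are no further modules of rank two. Write $\tau$ for the automorphism $x_{ij}\mapsto x_{ji}$ of $R$.

\begin{mainthm}
Let $n\geq5$. Every MCM $R$-module of rank two is isomorphic to one of
\[
R^2,\quad R\oplus L,\quad R\oplus L^\vee,\quad L\oplus L,\quad L^\vee\oplus L^\vee,\quad Q_A,\quad \tau^*Q_A .
\]
\end{mainthm}

No grading is assumed. The modules, though wild in number, turn out to have a complete invariant. The singular locus of $R$ is defined by the ideal $I_{n-1}(X)$ of submaximal minors, and $R_1=S/I_{n-1}(X)$ is a normal domain with class group $\ZZ$.

\begin{cordiv}
Let $n\geq5$. Taking the divisor along which a module fails to be free gives a bijection from the isomorphism classes of indecomposable MCM $R$-modules of rank two to the effective Weil divisors on $\Spec R_1$ whose class generates $\Cl(R_1)$.
\end{cordiv}

The problem of Buchweitz and Leuschke has a negative answer.

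\begin{corgen}
Let $n\geq5$. A nonfree MCM $R$-module of rank two needs at least $n$ generators. Equality holds precisely for $Q_A$ and $\tau^*Q_A$ with $A$ invertible, so that $n$ is then even. In particular, $\det X$ is not of the form $a_1b_1+a_2b_2+a_3b_3$ with $a_i,b_i\in\m$.
\end{corgen}

For $n=5$ this also determines all matrix factorizations of size at most $n$ (Corollary~\ref{cor:five}). When $n=5$ and the $a_i,b_i$ are homogeneous, the last assertion of Corollary~\ref{cor:generators} is not new. It follows from the $5$-torsion in the Chow ring of $\mathrm{PGL}_5$, an argument known from work on the strength of the determinant. That argument does not apply to power series.

The closest earlier results concern hypersurfaces with small singular locus, where the conclusion is that rank-two MCM modules are free. They rest either on the height of Pfaffian ideals \cite{JP,KL} or on the comparison of exterior and symmetric squares due to N.~Mohan Kumar, A.P.~Rao and G.V.~Ravindra \cite{KRR}. Since $R$ is singular in codimension three, these results do not apply to it. We use both ideas, however, to control the matrices of corank at least three.

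The proof starts from the matrices of corank exactly two. There $R$ is a family of ordinary double points, and Kn\"orrer periodicity \cite{Knorrer} lists the possible local forms of a module (Section~\ref{sec:local}). The module then defines a vector bundle on a desingularization, whose geometry is reviewed in Section~\ref{sec:desing}. In Section~\ref{sec:lift} we show, in the manner of Grothendieck's Lefschetz theory \cite{SGA2}, that suitable filtrations of this bundle along the exceptional divisor extend to filtrations of the module. Section~\ref{sec:nonfree} treats the modules that are nonfree along the whole singular locus. Section~\ref{sec:pfaffian} treats the remaining ones, and it is there that the hypothesis $n\geq5$ is fully used. The classification is assembled in Section~\ref{sec:class}.

We do not treat positive characteristic, nor do we classify the additional modules that occur for $n=3,4$. The bound of $n$ generators in higher rank remains open (Problem~\ref{prob}).

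\section{Two Desingularizations}\label{sec:desing}

\begin{notation}
Unless otherwise stated, $n\geq5$. Put $f=\det X$, $I=I_{n-1}(X)$, and $\fa=I_{n-2}(X)$. The ideals $I$ and $\fa$ are primes of height $4$ and $9$ in $S$, and $R_1=S/I$ is normal and Gorenstein \cite{BV}. Set
\[
U=\Spec R\smallsetminus V(\fa),\qquad Y=\Spec R_1\smallsetminus V(\fa).
\]
Thus $Y$ is the singular locus of $U$, and $Y$ is regular. The restrictions $\cC=L|_Y$ and $\cK=L^\vee|_Y$ are vector bundles of rank two, related by the exact sequence
\begin{equation}\label{eq:four}
0\to\cK^*\to\cO_Y^n\xrightarrow{X}\cO_Y^n\to\cC\to0 .
\end{equation}
Put $\lambda=\det\cC$. Then $\det\cK=\lambda^{-1}$, so $\tau$ exchanges $\lambda$ and $\lambda^{-1}$.
\end{notation}

\begin{sit}\label{sit:desing}
We use two standard desingularizations; see \cite[Chapter 6]{Weyman}. Projective bundles parametrize quotients.

The first is $\bar T=\PP(L)\times_{\Spec R}\PP(L^\vee)$. Its points are triples $(X,u,v)$, where $u$ and $v$ are a row and a column vector, taken up to scalars, with $uX=0$ and $Xv=0$. Such an $X$ is a map $K^n/v\to\ker u$. Hence $\bar T$ comes, by base change to $S$, from a vector bundle over $\PP^{n-1}\times\PP^{n-1}$. It is regular, and its closed fibre is the zero section. Let $\cO(1,0)$ and $\cO(0,1)$ be the tautological quotients of $L$ and $L^\vee$. The determinant of $K^n/v\to\ker u$ cuts out the preimage of $V(I)$, which is therefore a divisor with ideal sheaf $\cO(1,1)$.

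Let $\pi\colon T\to U$ be the part of $\bar T$ lying over $U$. The matrices of corank $r$ have preimage of codimension $(r-1)^2$, so $\bar T\smallsetminus T$ has codimension $4$. The map $\pi$ is an isomorphism away from the divisor
\[
p\colon D=\PP(\cC)\times_Y\PP(\cK)\longrightarrow Y .
\]

For the second, let $0\to\cR\to\cO^n\to\cC\to0$ be the tautological sequence on the Grassmannian $\GG$ of two-dimensional quotients of $K^n$. Let $\bar Y$ be the base change to $S$ of the vector bundle $\cHom(\cO^n,\cR)$. This is a regular scheme, projective over $R_1$, with closed fibre $\GG$. It contains $Y$ as the locus where $\cO^n\to\cR$ is surjective, and the two meanings of $\cC$ agree there. The complement $\bar Y\smallsetminus Y$ is a generic determinantal locus of codimension $3$. It is normal and connected, hence irreducible. The line bundle $\lambda=\det\cC$ is ample and globally generated on $\bar Y$.
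\end{sit}

\begin{lemma}\label{lem:vanish}\leavevmode
\begin{enumerate}
\item For $a,b\geq-1$, the groups $H^1(T,\cO(a,b))$, $H^2(T,\cO(a,b))$ and $H^1(D,\cO(a,b))$ vanish.
\item For $j\geq0$, the bundles $\lambda^j$ and $\cEnd\,\cC\otimes\lambda^j$ have no higher cohomology on $\bar Y$. For every $j\in\ZZ$, $H^1(Y,\lambda^j)=0$.
\item A vector bundle on $\bar T$ or $\bar Y$ that is trivial on the closed fibre is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
On a Grassmannian with tautological quotient $\cC$ of rank $r$ and subbundle $\cR$, Bott's theorem \cite[Chapter 4]{Weyman} shows that $S_\alpha\cC\otimes S_\mu\cR^*$ has no higher cohomology if $\mu$ is a partition and $\alpha_r\geq-1$. Indeed, the weight is then either dominant or singular.

Decompose the functions on the two vector bundles of \ref{sit:desing} by Cauchy's formula, and use flat base change. This gives the vanishing of the higher cohomology of $\cO(a,b)$ on $\bar T$, as well as the first assertion of (2). Removing a closed set of codimension $c$ from a regular scheme does not change $H^i$ of a vector bundle for $i\leq c-2$. This gives the assertions on $T$, and the one on $Y$ for $j\geq0$; for $j<0$ apply $\tau$. The assertion on $D$ follows from
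\[
0\to\cO(a+1,b+1)\to\cO(a,b)\to\cO(a,b)|_D\to0 .
\]

For (3), the symmetric powers of the conormal bundle of the closed fibre have no $H^1$, again by Bott's theorem. So a trivialization extends to all infinitesimal neighborhoods, and then to the whole scheme by the theorem on formal functions.
\end{proof}

\begin{sit}\label{sit:pic}
It follows that $\Pic T=\ZZ^2$, $\Pic Y=\Cl(R_1)=\ZZ\lambda$, and $\Cl(R)=\ZZ[L]$, with $[L^\vee]=-[L]$. A line bundle on $T$ is thus determined by its bidegree on a fibre of $p$. Since $R$, $L$ and $L^\vee$ are reflexive and $\cO(-1,0)=\cO(0,1)(D)$, we have
\[
H^0(T,\cO)=R,\qquad H^0(T,\cO(1,0))=L,
\]
\[
H^0(T,\cO(0,1))=H^0(T,\cO(-1,0))=L^\vee .
\]
\end{sit}

\begin{sit}
Chern classes are taken in $\ell$-adic cohomology with rational coefficients, and Tate twists are suppressed. Put
\[
\sigma=c_1(\cC),\quad \rho=c_2(\cC),\quad h=c_1(\cO(1,0)),\quad k=c_1(\cO(0,1)).
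\]
By (\ref{eq:four}), $c(\cK^*)=c(\cC)$. Hence $H^*(D)$ is free over $H^*(Y)$ with basis $1,h,k,hk$, and
\begin{equation}\label{eq:rel}
\sigma h=h^2+\rho,\qquad \sigma k=-k^2-\rho .
\end{equation}
\end{sit}

\begin{lemma}\label{lem:chern}\leavevmode
\begin{enumerate}
\item The classes $\sigma^3$ and $\sigma\rho$ are linearly independent in $H^6(Y)$. Hence so are $\sigma^2$ and $\rho$ in $H^4(Y)$.
\item Let $\cM$ be a vector bundle on $T$. Suppose that $c_2(\cM|_D)=q(h,k)+p^*\xi$, with $q$ a quadratic form and $\xi\in H^4(Y)$. Then $\xi=0$ and $c_2(\cM)=q(h,k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By proper base change, $H^*(\bar Y)=H^*(\GG)$. The two classes in (1) are independent there because $n\geq5$. By purity \cite{Fujiwara}, the kernel of $H^6(\bar Y)\to H^6(Y)$ is spanned by the class of $\bar Y\smallsetminus Y$. Porteous' formula gives this class as $\pm c_3(\cO^n-\cR)=\pm c_3(\cC)=0$.

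In the same way $H^4(T)=H^4(\PP^{n-1}\times\PP^{n-1})$, so $c_2(\cM)$ is a quadratic form in $h,k$. By (\ref{eq:rel}), the class $ah^2+bhk+ck^2$ has coordinates $a\sigma$, $-c\sigma$, $b$ at the basis elements $h$, $k$, $hk$. It therefore lies in $p^*H^4(Y)$ only if $a=b=c=0$. This proves (2).
\end{proof}

\section{The Local Structure in Corank Two}\label{sec:local}

From here on, $M$ is an MCM $R$-module of rank two, with class $c[L]$ in $\Cl(R)$. Applying $\tau$ if necessary, we assume $c\geq0$.

\begin{sit}
At a point $y\in Y$, the matrix $X$ is equivalent to the direct sum of an identity matrix and a $(2\times2)$--matrix $s$. The entries of $s$ are part of a regular system of parameters of $S_y$. Thus
\[
\widehat R_y\cong \Lambda[[s]]/(\det s),\qquad\text{where }\Lambda=\widehat\cO_{Y,y}.
\]
We keep the names $L$ and $L^\vee$ for the completions of these modules. There is an exact sequence
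\begin{equation}\label{eq:fund}
0\to L^\vee\to\widehat R_y^{\,2}\to L\to0 .
\end{equation}
For $g\in\Lambda$, let $N_g$ be the middle term of its pushout along $g\colon L^\vee\to L^\vee$. Thus $N_0=L\oplus L^\vee$, while $N_g$ is free if $g$ is a unit. Let $N'_g$ be defined in the same way with $L$ and $L^\vee$ exchanged.
\end{sit}

\begin{lemma}\label{lem:local}
After possibly replacing $M$ by $\tau^*M$ when $c=0$, one of the following holds.
\begin{enumerate}
\item[(a)] $c=2$, and $\widehat M_y\cong L\oplus L$ for all $y\in Y$.
\item[(b)] $c=1$, and $\widehat M_y\cong L\oplus\widehat R_y$ for all $y\in Y$.
\item[(c)] $c=0$, and $\widehat M_y\cong L\oplus L^\vee$ for all $y\in Y$.
\item[(d)] $c=0$, and for each $y\in Y$ we have $\widehat M_y\cong N_g$ for some $g\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Kn\"orrer periodicity \cite{Knorrer}, a reduced matrix factorization of $\det s$ over $\Lambda[[s]]$ is the tensor product of $(s,\adj s)$ with a minimal two-periodic complex $\Lambda^a\rightleftarrows\Lambda^b$. As the potential on $\Lambda$ is zero, we recall the reason. Modulo $\m_\Lambda$, the factorization is a sum of $a$ copies of $(s,\adj s)$ and $b$ copies of its shift. The cohomology of the endomorphism complex of $(s,\adj s)$ is spanned by the identity. So at each order in $\m_\Lambda$, a change of basis brings the correction term into the required form.

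The corresponding module has rank $a+b$, so $a+b\leq2$. Either both differentials vanish and the module is $L^a\oplus(L^\vee)^b$, or $a=b=1$. In the latter case the product of the two differentials is zero, so one of them vanishes, and the module is $N_g$ or $N'_g$. The class of $L$ has infinite order in $\Cl(\widehat R_y)$, so $c=a-b$. This settles the cases with $c\neq0$.

Let $c=0$. We have $g=0$ at $y$ if and only if $M$ is nonfree at the generic point of $Y$, a condition independent of $y$. If it holds, we are in case (c).

Suppose it does not. The completions of $\Ext^1_R(L,M)$ and $\Ext^1_R(L^\vee,M)$ at $y$ are the two homology modules of the periodic complex. They are $\Lambda/(g)$ and $0$ for $N_g$, and the reverse for $N_g'$. So the supports in $Y$ of these two $\Ext$ modules are disjoint, and each is a divisor or empty.

But any two nonempty divisors on $Y$ meet. Indeed, the closure of each in $\bar Y$ either contains $\GG$ or meets it in a divisor. So the closures intersect, in codimension at most two, while $\bar Y\smallsetminus Y$ has codimension three. Hence one of the two supports is empty, and after applying $\tau$ if necessary we are in case (d).
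\end{proof}

\begin{sit}\label{sit:bundle}
Let $\cM$ be the reflexive hull of $\pi^*M$ on $T$. Since $M$ is reflexive, $H^0(T,\cM)=M$. The formation of $\cM$ commutes with base change to $\widehat R_y$. There, in cases (a), (b), (c), it becomes respectively
\[
\cO(1,0)^2,\qquad\cO(1,0)\oplus\cO,\qquad\cO(1,0)\oplus\cO(0,1).
\]
In case (d), note that (\ref{eq:fund}) is the sequence of global sections of
\begin{equation}\label{eq:taut}
0\to\cO(-1,0)\to\cO^2\to\cO(1,0)\to0 .
\end{equation}
Consider the pushout of (\ref{eq:taut}) along $g\colon\cO(-1,0)\to\cO(-1,0)$. Its middle term is a vector bundle, and it agrees with $\pi^*N_g$ outside $D\cap\{g=0\}$, a set of codimension two. So this middle term is $\cM$. In all four cases, then, $\cM$ is a vector bundle of rank two on $T$.
\end{sit}

\section{Lifting from the Exceptional Divisor}\label{sec:lift}

\begin{prop}\label{prop:lift}
Let $\cM$ be a vector bundle of rank two on $T$, and suppose given an exact sequence
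\[
0\to\cO(\alpha)|_D\to\cM|_D\to\cO(\beta)|_D\to0,
\]
where $\alpha,\beta\in\ZZ^2$ and all entries of $\alpha$ and $\beta-\alpha$ are at least $-1$. Then there is an exact sequence
\[
0\to H^0(T,\cO(\alpha))\to H^0(T,\cM)\to H^0(T,\cO(\beta))\to0 .
\]
\end{prop}

\begin{proof}
Put $\cG=\cM(-\alpha)$. We are given a nowhere vanishing section of $\cG|_D$. By Lemma~\ref{lem:vanish}(1), $H^1(D,\cG(j,j))=0$ for $j\geq1$. So the section extends to a compatible system of sections on the thickenings $jD$.

We claim that for any vector bundle $\cG$ on $T$, such a system comes from a unique section on $T$. First let $\cG=\cO(a,a)$ with $a\geq0$, and put $I_a=H^0(T,\cO(-aD))\subseteq R$. By Lemma~\ref{lem:vanish}(1), the sections of $\cG$ on $jD$ form the module $I_a/I_{a+j}$. The ideals $I_a$ decrease and have zero intersection. By Chevalley's lemma they tend to zero $\m$-adically, so $I_a=\varprojlim I_a/I_{a+j}$. For general $\cG$, since $\cO(1,1)$ is ample, we may choose a presentation of $\cG^*$ by sums of bundles $\cO(-a,-a)$ with $a\geq0$. Dualizing it on $T$ and on each $jD$ reduces the claim to the case just treated.

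We thus obtain a section of $\cG$ with no zero on $D$. Suppose its zero locus $W$ is nonempty. Then $\pi(W)$ is closed in $U$ and disjoint from $Y$, and its closure in $\Spec S$ has codimension at most three. As $S$ is a regular local ring, this closure meets $V(I)$ in codimension at most $3+4<9$. It therefore meets $Y$, a contradiction.

Hence $\cO(\alpha)$ is a subbundle of $\cM$, and the quotient is $\cO(\beta)$ by \ref{sit:pic}. Take global sections and use $H^1(T,\cO(\alpha))=0$.
\end{proof}

\section{Modules Nonfree along the Singular Locus}\label{sec:nonfree}

In this section we treat cases (a), (b) and (c) of Lemma~\ref{lem:local}.

\begin{prop}\label{prop:bc}
In case {\rm(b)}, $M\cong L\oplus R$. In case {\rm(c)}, there is an exact sequence $0\to L^\vee\to M\to L\to0$.
\end{prop}

\begin{proof}
In case (b), the local description in \ref{sit:bundle} shows that $p_*(\cM(-1,0)|_D)$ is a line bundle, say $\lambda^a$, and that evaluation makes $\cO(1,0)\otimes p^*\lambda^a$ a subbundle of $\cM|_D$. Since $\det\cM=\cO(1,0)$, the quotient is $p^*\lambda^{-a}$. By (\ref{eq:rel}),
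\[
c_2(\cM|_D)=-a\sigma(h+a\sigma)=-ah^2-(a\rho+a^2\sigma^2).
\]
Lemma~\ref{lem:chern} forces $a=0$. Proposition~\ref{prop:lift} now gives an exact sequence $0\to L\to M\to R\to0$.

In case (c) we find in the same way a subbundle $\cO(0,1)\otimes p^*\lambda^a$ with quotient $\cO(1,0)\otimes p^*\lambda^{-a}$. Here
\[
c_2(\cM|_D)=(k+a\sigma)(h-a\sigma)=hk+a(h^2+k^2)+(2a\rho-a^2\sigma^2).
\]
Again $a=0$, and Proposition~\ref{prop:lift} applies.
\end{proof}

So far we have used the Cohen--Macaulay property only on $U$. Case (a) needs it along $V(\fa)$ as well.

\begin{sit}\label{sit:squares}
Let $\phi\colon G\to F$ be a minimal free resolution of $M$ over $S$. The complex $\phi\otimes\phi$ splits into the eigenspaces of the flip,
\[
\Sym^2\phi\colon\ \Lambda^2G\to G\otimes F\to\Sym^2F,\qquad
\Lambda^2\phi\colon\ \Sym^2G\to G\otimes F\to\Lambda^2F .
\]
Their zeroth homology modules are $\Sym^2M$ and $\Lambda^2M$. Their first homology modules are the two eigenspaces of $\Tor_1^S(M,M)$, and their second homology vanishes.

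For the module $L$, the complex $\Sym^2X$ is acyclic by the acyclicity lemma. So $L^{(2)}:=\Sym^2L$ has projective dimension two over $S$. Being locally free off a set of codimension three in $\Spec R$, it is a reflexive $R$-module. The module $\Tor_1^S(L,L)$ is a kernel of a map between reflexive modules, and it agrees with $L^{(2)}$ on the regular locus. So it too is isomorphic to $L^{(2)}$. The flip acts on it by $-1$.
\end{sit}

The next lemma adapts an argument of \cite{KRR}.

\begin{lemma}\label{lem:onto}
In case {\rm(a)}, the natural map $\Lambda^2M\to(\Lambda^2M)^{**}\cong L^{(2)}$ is surjective.
\end{lemma}

\begin{proof}
On $U$ we have $M\cong L\otimes M'$, where $M'=\cHom(L,M)$ is a vector bundle of rank two with trivial determinant. Put $\mathcal A=\Sym^2M'\otimes L^{(2)}$. By \ref{sit:squares}, the homology sheaves on $U$ are
\begin{align*}
H_1(\Sym^2\phi)&=L^{(2)},& H_0(\Sym^2\phi)&=\mathcal A\oplus\Lambda^2L,\\
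H_1(\Lambda^2\phi)&=\mathcal A,& H_0(\Lambda^2\phi)&=L^{(2)}\oplus(\Sym^2M'\otimes\Lambda^2L).
\end{align*}

Let $V=\Spec S\smallsetminus V(\fa)$. As $\fa$ has grade $9$, a module of projective dimension $e$ has $H^i(V,-)=0$ for $1\leq i\leq7-e$. Let $F_2\to F_1\to F_0$ be either of the two complexes, with homology $H_0,H_1$. There is an exact sequence
\[
0\to H_1\to\cok(F_2\to F_1)\to F_0\to H_0\to0,
\]
whose second term has projective dimension at most one. It follows that $H^2(V,H_0)\cong H^4(V,H_1)$, and that the cokernel of $F_0\to H^0(V,H_0)$ embeds in $H^2(V,H_1)$.

Apply the first statement to $\Sym^2\phi$. Since $H^4(V,L^{(2)})=0$, we get $H^2(V,\mathcal A)=0$. The second statement, applied to $\Lambda^2\phi$, then shows that $\Lambda^2F$ maps onto $H^0(V,\Lambda^2M)$. Hence it maps onto the direct summand $H^0(V,L^{(2)})=L^{(2)}$.
\end{proof}

\begin{prop}\label{prop:a}
In case {\rm(a)}, $M\cong L\oplus L$.
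\end{prop}

\begin{proof}
Let $e_1,\dots,e_m$ generate $M$. By Lemma~\ref{lem:onto}, the sections $e_i\wedge e_j$ generate $\cO(2,0)$ on all of $\bar T$. They satisfy the Pl\"ucker relations, so they define a morphism from $\bar T$ to the Grassmannian of two-dimensional quotients of $K^m$. The pullback of the tautological quotient extends $\cM$ to a globally generated bundle on $\bar T$, which we again call $\cM$. The restriction of $\cM(-1,0)$ to $D$ is pulled back from $Y$. So $c_2(\cM(-1,0))=0$ by Lemma~\ref{lem:chern}(2).

On the closed fibre $\PP^{n-1}\times\PP^{n-1}$, the morphism contracts the second factor. So $\cM$ restricts to the pullback of a globally generated bundle $\cF$ on $\PP^{n-1}$, with $c_1=2$ and $c_2=1$. A general section of $\cF$ vanishes on a linear subspace $P$ of codimension two, which gives
\[
0\to\cO(-1)\to\cF(-1)\to\mathcal I_P(1)\to0 .
\]
The two linear forms defining $P$ lift to sections of $\cF(-1)$. These are generically independent, for otherwise they would split the sequence. Since $\det\cF(-1)$ is trivial, they form a basis of $\cF(-1)$. By Lemma~\ref{lem:vanish}(3), $\cM\cong\cO(1,0)^2$.
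\end{proof}

\section{Pfaffians and Divisors on the Singular Locus}\label{sec:pfaffian}

Throughout this section $M$ is as in case (d) of Lemma~\ref{lem:local}, and is not free.

\begin{sit}\label{sit:pfaff}
Since $c=0$, there is an alternating pairing $\Lambda^2M\to R$ that identifies $M$ with its dual. Evaluate it on a minimal generating set $e_1,\dots,e_m$, and lift the values to an alternating matrix $\psi$ over $S$. Then $\phi=f\psi^{-1}$ is an alternating matrix over $S$ with cokernel $M$; see \cite{HK} and \cite[Theorem B]{Beauville}. Its Pfaffian is a unit multiple of $f$, and the entries of $\psi$ generate the ideal $J$ of submaximal Pfaffians of $\phi$.

The ideal $J/(f)$ is the image of the pairing, so it depends only on $M$. As $M$ is not free, $J\subseteq\m$ and $m\geq4$. Differentiating the Pfaffian of $\phi$ shows that $J\supseteq I$. Put
\[
\fd=J/I\subseteq R_1 .
\]
At a point $y\in Y$ where $\widehat M_y\cong N_g$, the image of the pairing is generated by $g$ and the entries of $s$. Hence $\fd$ defines an effective divisor $Z$ on $Y$, with local equation $g$. Define $\kappa\in\ZZ$ by
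\[
\fd|_Y=\cO_Y(-Z)\cong\lambda^\kappa .
\]

We use the following facts from \cite{JP,KL}. The submaximal Pfaffians of a generic alternating matrix of even size $m\geq4$ generate a perfect Gorenstein ideal of height $6$. Consequently every minimal prime of $J$ has height at most $6$. Moreover, specializing the generic resolution gives a self-dual complex $\mathbb F$ of free $S$-modules, of length $6$, with $H_0(\mathbb F)=S/J$ and with all its homology supported in $V(J)$.
\end{sit}

\begin{lemma}\label{lem:unmixed}
The divisor $Z$ is nonempty, and $\fd=H^0(Y,\cO_Y(-Z))$.
\end{lemma}

\begin{proof}
No minimal prime of $J$ contains $\fa$, which has height $9$. So $Z\neq\emptyset$ and $J$ has grade $5$. In the spectral sequence $\Ext^i_S(H_j(\mathbb F),S)\Rightarrow H^{i+j}(\mathbb F^*)$, the terms with $i<5$ vanish. Self-duality then gives $H_j(\mathbb F)=0$ for $j\geq2$, and
\[
H_1(\mathbb F)\cong\Ext^5_S(S/J,S)\cong\Ext^1_{R_1}(R_1/\fd,R_1)\cong\fd^{-1}/R_1 .
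\]

The module $P=\cok(\mathbb F_2\to\mathbb F_1)$ thus has projective dimension at most $5$, so $H^i_\fa(P)=0$ for $i<4$. From $0\to H_1(\mathbb F)\to P\to J\to0$ we get
\[
H^0_\fa(S/J)\cong H^1_\fa(J)\cong H^2_\fa(\fd^{-1}/R_1).
\]
Since $\fa$ has grade $5$ on $R_1$, the last module is $H^2_\fa(\fd^{-1})=H^1(Y,\lambda^{-\kappa})$. This vanishes by Lemma~\ref{lem:vanish}(2). So $R_1/\fd$ has no $\fa$-torsion, which is the assertion.
\end{proof}

\begin{sit}\label{sit:B}
Let $\cB$ be the quotient of $M|_Y$ by its torsion. Locally,
\[
N_g\otimes\Lambda\cong\Lambda^2\oplus(L^\vee\otimes\Lambda/(g)),
\]
where $\Lambda^2$ denotes the free module of rank two. So $\cB$ is a vector bundle of rank two, and the pairing identifies $\det\cB$ with $\cO_Y(-Z)$.

The natural map $p^*(M|_Y)\to\cM|_D$ factors through a map
\[
\epsilon\colon p^*\cB\to\cM|_D .
\]
In the local description of \ref{sit:bundle}, $\epsilon$ is the map from $\cO^2$ to the pushout of (\ref{eq:taut}). Hence $\det\epsilon$ has divisor $p^{-1}Z$. Over $p^{-1}Z$, the image of $\epsilon$ is a line subbundle $\cN$ of bidegree $(1,0)$ on the fibres. Since $\det\cM$ is trivial, we have an exact sequence
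\begin{equation}\label{eq:elem}
0\to p^*\cB\xrightarrow{\epsilon}\cM|_D\to\cN^{-1}\to0 .
\end{equation}

Write $\cN=\cO(1,0)\otimes p^*\cV$, with $\cV$ a line bundle on the scheme $Z$. The local description also shows that $\epsilon$ induces an isomorphism
\begin{equation}\label{eq:onZ}
\cB|_Z\cong p_*\cN=\cC|_Z\otimes\cV .
\end{equation}
Under this isomorphism, $p^*\cB|_Z\to\cN$ becomes the tautological quotient map of $\cC$, twisted by $\cV$.
\end{sit}

\begin{lemma}\label{lem:kappa}
We have $\kappa=0$ or $\kappa=1$.
\end{lemma}

\begin{proof}
The class of $Z$ is $-\kappa\sigma$, and (\ref{eq:onZ}) gives $2c_1(\cV)=(\kappa-1)\sigma$ on $Z$. Let $i$ be the inclusion of $p^{-1}Z$ in $D$. Apply the formula for the Chern classes of an elementary modification \cite[Chapter 2]{Friedman} to (\ref{eq:elem}). As $c_1(\cM)=0$, it reads
\[
p^*c_2(\cB)=c_2(\cM|_D)-i_*c_1(\cN)=c_2(\cM|_D)+\kappa\sigma h+\tbinom{\kappa}{2}\sigma^2 .
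\]
By (\ref{eq:rel}) and Lemma~\ref{lem:chern}(2), it follows that
\[
c_2(\cB)=\kappa\rho+\tbinom\kappa2\sigma^2 .
\]

The discriminant $\Delta=c_1^2-4c_2$ of a rank-two bundle is unchanged by twisting with a line bundle. So (\ref{eq:onZ}) shows that $\Delta(\cB)-\Delta(\cC)$ vanishes on $Z$. Pushing forward to $Y$,
\[
0=[Z]\cdot\bigl(\Delta(\cB)-\Delta(\cC)\bigr)=\kappa(\kappa-1)\bigl((\kappa-1)\sigma^3+4\sigma\rho\bigr).
\]
By Lemma~\ref{lem:chern}(1), $\kappa(\kappa-1)=0$.
\end{proof}

\begin{lemma}\label{lem:BisC}
We have $\kappa=1$. Moreover $\cV$ is trivial, and for a suitable trivialization the isomorphism {\rm(\ref{eq:onZ})} extends to an isomorphism $\cB\cong\cC$ on $Y$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:unmixed}, $\fd=H^0(\bar Y,\lambda^\kappa)$. As $\kappa\geq0$, these sections generate $\lambda^\kappa$ on $\bar Y$. This has two consequences.

First, the entries of $\psi$ generate $\lambda^\kappa$ and satisfy the Pl\"ucker relations. As in the proof of Proposition~\ref{prop:a}, $\cB$ therefore extends to a vector bundle $\bar\cB$ on $\bar Y$, with determinant $\lambda^\kappa$. Second, $\fd\cO_{\bar Y}$ is the ideal of a Cartier divisor $\bar Z$ extending $Z$. This divisor contains the closed fibre $\GG$, because $J\subseteq\m$.

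The scheme $\bar Z$ is Cohen--Macaulay, and $\bar Z\smallsetminus Z$ has codimension at least two in it. Taking direct images in (\ref{eq:onZ}) thus gives
\[
\bar\cB|_{\bar Z}\cong\cC|_{\bar Z}\otimes\bar\cV,
\]
where $\bar\cV$ is the direct image of $\cV$. Locally $\bar\cV$ is a direct summand of a free module, so it is a line bundle. Comparing determinants on $\GG$ shows that $\kappa$ is odd, whence $\kappa=1$ and $\bar\cV^{2}\cong\cO$. Now $\bar Z$ is proper over a complete local ring and has simply connected closed fibre, so it is simply connected. Hence $\bar\cV$ is trivial.

It remains to extend the isomorphism. Put $\mathcal H=\cHom(\cC,\bar\cB)$. Since $\cO(-\bar Z)\cong\lambda$, there are exact sequences
\[
0\to\mathcal H\otimes\lambda^{j+1}\to\mathcal H\otimes\lambda^j\to(\cEnd\,\cC\otimes\lambda^j)|_{\bar Z}\to0 .
\]
By Lemma~\ref{lem:vanish}(2), the right-hand term has no $H^1$ when $j\geq0$. As $\lambda$ is ample, descending induction on $j$ gives $H^1(\bar Y,\mathcal H\otimes\lambda)=0$. So the isomorphism on $\bar Z$ lifts to a map $\cC\to\bar\cB$. This map is an isomorphism on the closed fibre, and hence everywhere.
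\end{proof}

\begin{prop}\label{prop:d}
In case {\rm(d)}, a nonfree $M$ fits into an exact sequence $0\to L^\vee\to M\to L\to0$.
\end{prop}

\begin{proof}
Identify $\cB$ with $\cC$ by Lemma~\ref{lem:BisC}. The kernel of the tautological map $p^*\cC\to\cO(1,0)|_D$ is $\cO(-1,0)\otimes p^*\lambda$. By \ref{sit:B}, $\epsilon$ vanishes on this kernel along $p^{-1}Z$. Since $\lambda(Z)$ is trivial, $\epsilon$ induces a map $\cO(-1,0)|_D\to\cM|_D$.

This map has no zero. Indeed, take a local basis of $p^*\cC$ whose first vector spans the kernel. Its image under $\epsilon$ has the form $gv_1,v_2$, where $g$ is an equation of $Z$. As $\det\epsilon$ is a unit multiple of $g$, the vectors $v_1,v_2$ form a basis.

We thus have an exact sequence $0\to\cO(-1,0)|_D\to\cM|_D\to\cO(1,0)|_D\to0$. Apply Proposition~\ref{prop:lift} and \ref{sit:pic}.
\end{proof}

\section{The Classification}\label{sec:class}

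Put $E=\Ext^1_R(L,L^\vee)$. We use two results of Buchweitz and Leuschke, both of which persist under completion. Every element of $E$ is the class of the extension $0\to L^\vee\to Q_A\to L\to0$ for some alternating $A$ \cite[Lemma 7.1, Theorem 7.4]{BL}. Also, $E$ is an MCM $R_1$-module of rank one \cite[Theorem 7.7]{BL}.

\begin{theorem}\label{thm:main}
Let $n\geq5$. Every MCM $R$-module of rank two is isomorphic to one of
\[
R^2,\quad R\oplus L,\quad R\oplus L^\vee,\quad L\oplus L,\quad L^\vee\oplus L^\vee,\quad Q_A,\quad \tau^*Q_A .
\]
\end{theorem}

\begin{proof}
The list is stable under $\tau$. So Lemma~\ref{lem:local} reduces the theorem to Propositions~\ref{prop:bc}, \ref{prop:a} and~\ref{prop:d}.
\end{proof}

In particular, every alternating matrix over $S$ with Pfaffian $\det X$ has cokernel $R^2$, $Q_A$, or $\tau^*Q_A$. To see that the cokernel has class zero, note that it is self-dual.

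\begin{cor}\label{cor:divisors}
Let $n\geq5$. Taking the divisor along which a module fails to be free gives a bijection from the isomorphism classes of indecomposable MCM $R$-modules of rank two to the effective Weil divisors on $\Spec R_1$ whose class generates $\Cl(R_1)$.
\end{cor}

\begin{proof}
The divisor meant is the divisor $Z$ of \ref{sit:pfaff}, which is an invariant of the module. By Theorem~\ref{thm:main}, an indecomposable module is, up to $\tau$, the middle term of a nonzero $\xi\in E$. Such a middle term is free at the generic point of $Y$, and its divisor is the divisor of zeros of $\xi$.

By Lemma~\ref{lem:BisC}, applied to a nonzero $\xi\in\m E$ that vanishes along a divisor, $E|_Y\cong\lambda^{-1}$. Hence every nonzero $\xi$ has a nonempty divisor of zeros. Its middle term is then indecomposable, because a direct sum of rank-one modules is either free or nonfree at the generic point of $Y$.

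Every effective divisor in the class of $E$ is the divisor of some $\xi$, which is unique up to a unit of $R$. Multiplying $\xi$ by a unit does not change the middle term. Finally, $\tau$ exchanges the two generators of $\Cl(R_1)$.
\end{proof}

\begin{cor}\label{cor:generators}
Let $n\geq5$. A nonfree MCM $R$-module of rank two needs at least $n$ generators. Equality holds precisely for $Q_A$ and $\tau^*Q_A$ with $A$ invertible, so that $n$ is then even. In particular, $\det X$ is not of the form $a_1b_1+a_2b_2+a_3b_3$ with $a_i,b_i\in\m$.
\end{cor}

\begin{proof}
The module $Q_A$ needs $2n-\rank(A\bmod\m)$ generators. The other nonfree modules in Theorem~\ref{thm:main} need $n+1$ or $2n$. An expression as in the last assertion is the Pfaffian of an alternating $(4\times4)$--matrix with entries in $\m$. Its cokernel would be an MCM module of rank two minimally generated by four elements.
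\end{proof}

Completion and extension of the field do not change the number of generators. So the bound also holds for graded modules over the polynomial ring modulo $\det X$, over any field of characteristic zero.

\begin{cor}\label{cor:five}
Let $n=5$, and let $\phi$ and $\psi$ be square matrices of size at most $5$, with entries in $\m$, such that $\phi\psi=(\det X)\cdot\mathrm{id}$. Up to equivalence and order, $(\phi,\psi)$ is $(X,\adj X)$ or its transpose.
\end{cor}

\begin{proof}
The ranks of $\cok\phi$ and $\cok\psi$ add up to at most $5$, so one of them is $1$ or $2$. Neither module has a free summand. Corollary~\ref{cor:generators} excludes rank $2$, and in rank $1$ the module is $L$ or $L^\vee$ \cite{Bruns}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} fails for $n=3$ and $n=4$. For $n=3$, the module $\cok(\adj X)$ has rank two, class $[L^\vee]$, and no free summand. An extension of rank-one MCM modules with that class has $R$ at one end, and so splits.

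For $n=4$, let $A$ be invertible, and let $N$ be the first syzygy of $Q_A$, which has rank two. It has the same divisor as $Q_A$. Passing to the syzygy shifts the periodic complex of Lemma~\ref{lem:local}, so $N$ is locally of the form $N'_g$. If $N$ were an extension of rank-one modules, it would thus be some $\tau^*Q_{A'}$, whose divisor lies in the opposite class. This example corresponds to the solution $\kappa=-1$ of the last equation in the proof of Lemma~\ref{lem:kappa}. That solution exists because $\sigma^3=2\sigma\rho$ when $n=4$.
\end{remark}

\begin{prob}\label{prob}
Does every nonfree MCM $R$-module, of any rank, need at least $n$ generators? The proof above uses rank two both for the short list in Lemma~\ref{lem:local} and for the surjectivity statements in Lemmas~\ref{lem:onto} and~\ref{lem:unmixed}. We have no substitute for these in higher rank.
\end{prob}

\end{document}
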